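\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\textbf{Sorting along Business Cycles beyond Exponential Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the one-to-many sorting model of Gola and Tang (2026), recessions compress wages and spread out firm productivity. That result rests on a closed-form solution with exponential types, one particular technology and a linear wedge. We prove it for nonparametric classes of type distributions, technologies and wedges. With exponential workers, any log-convex density of firm types is allowed. Productivity spreads out in Jewitt's location-independent risk order, and hence in variance. The hazard-rate argument that Gola and Tang propose cannot deliver this result, and counterexamples show that each of our main restrictions is needed.
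\end{abstract}

\section{Introduction}

If a firm's productivity depends on whom it employs, then any shock that moves workers between firms also moves the productivity distribution. \citet{GT} use this observation to explain two facts at once: in recessions, wage inequality falls and productivity dispersion rises. In their model a recession raises the labor wedge most at the best firms. These firms shrink, and every firm ends up with better workers. Their Propositions 1--3 show that the variance of log wages falls, while the variances of log physical productivity (TFPQ) and log revenue productivity (TFPR) rise.

The proof is an explicit computation. Both types are exponential, log productivity is $x^\psi\theta^{1-\psi}$, and the log wedge is linear. The matching function is then linear, and a recession multiplies log TFPQ by a constant. Gola and Tang ask how far the conclusion depends on these choices. They note that it would survive if log TFPQ had a decreasing hazard rate and rose in the hazard rate order, and they leave open which primitives ensure this.

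We give conditions on primitives under which all three of their propositions hold, for shocks of any size. The technology may be any supermodular constant-returns function in which the marginal product of skill is concave in the firm's type. The wedge may be nonlinear. Both type densities are log-convex, the firms' at least as much as the workers', and the workers' density satisfies a regularity condition. With exponential workers, \emph{every} log-convex density of firm types is allowed. The only parameter restriction is a tail condition that keeps the wage bill finite, and the exponential model needs it too. We also obtain more than a ranking of variances. At every quantile, a recession increases the average productivity shortfall of the firms below that quantile.

The difficulty is that the slope of log TFPQ depends on the slope of the matching function, and a recession can make the matching function flatter over some range. Some interquantile gaps in log TFPQ can in fact narrow, so the hazard-rate route is closed. Our key step shows that the gain in worker quality can decline with firm type only where it exceeds its average over all lower types. This is enough to rank the distributions. When the wage tail is thin enough, the same step shows that every interquantile gap widens.

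The conclusion does not extend to all primitives. A recession can lower the variance of log TFPQ when firm types are log-concave, when both densities are log-convex but the workers' is more so, or when the technology is close to Leontief.

\paragraph{Literature review}
The closest work is \citet{GT}, whose model we use. \citet{GZ} solve a related model with normal types. \citet{EK} develop the general theory of sorting with endogenous firm size, and our differential equation for the matching function has the form studied by \citet{GHK}. The effect of a likelihood-ratio shift on matches and on wage inequality is known from \citet{CV} and \citet{GHK}. Lemma \ref{lem:comp} and Proposition \ref{prop:wage} only adapt their crossing argument to unbounded types. With firm size fixed, \citet{Tervio} and \citet{KW} give comparative statics for wages and profits. The slopes of wages and profits depend on who is matched with whom, but not on the slope of the matching function, so such results do not rank productivity dispersion. Our existence proof applies the variational argument of \citet{Gangbo} to a dual problem of the kind studied by \citet{LMS}. The dispersion order is due to \citet{Jewitt}; see also \citet{LM}. To our knowledge, Propositions \ref{prop:tfpq}--\ref{prop:limits} are new.

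Section \ref{sec:model} presents the model and Section \ref{sec:eqm} its equilibrium. Section \ref{sec:micro} contains the main results, Section \ref{sec:robust} examines their limits, and Section \ref{sec:conclude} concludes.

\section{Model}\label{sec:model}

\subsection{Production}
Worker types $x$ and firm types $\theta$ lie in $(0,\infty)$. They have positive densities $g\in C^2$ and $f\in C^1$. We write $G$ for the distribution function of $g$ and $\Theta$ for a random firm type. A firm that employs $l$ workers of type $x$ and $k$ units of capital produces
\[
A\,e^{\phi(x,\theta)}k^\alpha l^\gamma,\qquad \alpha,\gamma>0,\quad \alpha+\gamma<1,
\]
and faces CES demand with elasticity $\xi>1$. Its labor cost is multiplied by the wedge $\exp(\tau(\theta)+\epsilon^l)$ and its capital cost by $\exp(\epsilon^k)$. The terms $\epsilon^l,\epsilon^k$ are normal and independent of $\theta$, and their distribution is fixed. The schedule $\tau$ varies over the cycle. Put
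\[
\nu=\frac{1}{1+(1-\alpha-\gamma)(\xi-1)},\quad a=(\xi-1)\nu,\quad b=\frac1\gamma,\quad \kappa=a+b,\quad d=\kappa\gamma .
\]

Throughout, $\phi$ is positive, $C^3$ and homogeneous of degree one on $(0,\infty)^2$, with $\phi_x,\phi_\theta,\phi_{x\theta}>0$. Then $x\phi_{xx}=-\theta\phi_{x\theta}$, and $\phi$ is concave. Its first derivatives depend only on $r=x/\theta$, and we also write them as $\phi_x(r)$, which is decreasing, and $\phi_\theta(r)$, which is increasing. For every $r>0$,
\begin{equation}\label{eq:tangent}
\phi(x,\theta)\le \phi_x(r)x+\phi_\theta(r)\theta,\quad\text{with equality at }x=r\theta .
\end{equation}

\begin{ass}\label{a:tech}
$\phi_{x\theta\theta}\le0$.
\end{ass}

This covers $x^\psi\theta^{1-\psi}$ with $0<\psi<1$, every CES aggregator with a finite elasticity of substitution above one, and all sums of these.

\subsection{Types and Market Efficiency Shocks}

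\begin{ass}\label{a:types}
For some $c\in[0,1)$, the function $\theta^cf(\theta)$ is log-convex, and $x^2(\log g)''(x)$ is nondecreasing with values in $[0,c]$.
\end{ass}

The case $c=0$ is that of exponential workers and an arbitrary log-convex $f$. Examples are mixtures of exponentials, and gamma or Weibull densities with shape at most one. For $c>0$ one may take $g\propto(x+x_0)^{-c}e^{-\lambda x}$ with $x_0\ge0$, and let $f$ be a mixture of gamma densities with shapes at most $1-c$.

Write $\rho_f=-f'/f$ and $\rho_g=-g'/g$, and let $\lambda_\theta,\lambda_x\ge0$ be their limits at infinity. The function $\rho_f-c/\theta$ decreases to $\lambda_\theta$, so $f$ is nonincreasing. With $c_g(x)=x^2(\log g)''(x)$ we have $x\rho_g(x)=\lambda_xx+\int_1^\infty c_g(xt)t^{-2}\dd t$. Hence
\begin{equation}\label{eq:g}
\lambda_x\le\rho_g\le\lambda_x+c/x,\qquad -c/x^2\le\rho_g'\le0,\qquad (x\rho_g)'\ge\lambda_x .
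\end{equation}

\begin{ass}\label{a:wedge}
The schedule $\tau\in C^1[0,\infty)$ is nondecreasing and concave, with $\tau(0)=0$. With $z=\lim_{\theta\to\infty}\tau'(\theta)$, the equation
\begin{equation}\label{eq:root}
\Gamma(r)\equiv\big(\lambda_x-b\phi_x(r)\big)r+a\phi_\theta(r)=\lambda_\theta+dz
\end{equation}
has a root $r^*>0$ with $b\phi_x(r^*)<\lambda_x$.
\end{ass}

The root is unique, because $\Gamma'>0$ on the interval where $b\phi_x<\lambda_x$. In \citet{GT}, $\tau=z\theta$ and \eqref{eq:root} is the equation for the job distribution parameter $\lambda_t=\lambda_xr^*$. The inequality $b\phi_x(r^*)<\lambda_x$ then says that the wage bill is finite. It follows from the condition
\begin{equation}\label{eq:output}
a\phi_\theta(r^*)<\lambda_\theta+a\gamma z,
\end{equation}
which they impose to keep capital demand and output finite. Their model, with $0<\psi<1$, is therefore a special case of ours.

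We call $\tau_1$ a \emph{recession} relative to $\tau_0$ if $\tau_1-\tau_0$ is convex with a positive derivative. The leading example is a rise in $z$ when $\tau=z\theta$.

\section{Equilibrium Analysis}\label{sec:eqm}

\subsection{Firms' Problem}
Let $w(x)$ be the wage schedule, and let $u=\gamma\log w$ up to an additive constant. Once $k$ and $l$ are chosen optimally, revenue and profit are proportional to
\[
\exp\big\{a\big(\phi(x,\theta)-u(x)-\gamma\tau(\theta)-\gamma\epsilon^l-\alpha\epsilon^k\big)\big\}.
\]
The firm therefore hires a type $m(\theta)$ that attains
\begin{equation}\label{eq:opt}
v(\theta)=\max_x\,[\phi(x,\theta)-u(x)].
\end{equation}
Its price is proportional to its revenue raised to the power $-1/(\xi-1)$. Up to constants common to all firms, $\log TFPQ=Q(\theta)$ and $\log TFPR=S(\theta)+\nu(\gamma\epsilon^l+\alpha\epsilon^k)$, where
\begin{equation}\label{eq:QS}
Q=\phi(m,\theta)=u(m)+v,\qquad S=(1-\nu)Q+\nu\big(u(m)+\gamma\tau\big).
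\end{equation}

\subsection{One-to-many Sorting}
The wages paid by firms of type $\theta$ are proportional to $e^{av}f_\tau$, where $f_\tau=fe^{-d\tau}$. We choose the constant in $u$ to absorb the factor of proportionality. The labor market then clears with a finite wage bill if and only if
\begin{equation}\label{eq:clear}
\int_Xe^{bu}g\dd x=\int_{m^{-1}(X)}e^{av}f_\tau\dd\theta<\infty\quad\text{for all Borel sets }X\subset(0,\infty).
\end{equation}
An \emph{equilibrium} is a triple $(u,v,m)$ satisfying \eqref{eq:opt} and \eqref{eq:clear}. The definition makes sense for any pair of positive continuous \emph{weights} in place of $(f_\tau,g)$. Every equilibrium of the dynamic economy of \citet{GT} with finite output yields such a triple in each period. Aggregate productivity, capital and the household's decisions affect only the constants, so they play no further role.

By strict supermodularity, $m$ is nondecreasing. The left side of \eqref{eq:clear} has no atoms and has full support, so $m$ is an increasing homeomorphism of $(0,\infty)$. The envelope theorem gives
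\begin{equation}\label{eq:env}
v'(\theta)=\phi_\theta(m(\theta),\theta),\qquad u'(x)=\phi_x(x,m^{-1}(x)).
\end{equation}
Both $v$ and $u(m)$ are increasing and their sum $Q$ tends to $0$ at $0$, so both have finite limits there. Differentiating \eqref{eq:clear}, we obtain
\begin{equation}\label{eq:first}
\log\big(g(m)m'\big)=\log f_\tau+\kappa v-bQ .
\end{equation}
For $C^1$ weights it follows that, with $\rho=-f_\tau'/f_\tau$,
\begin{equation}\label{eq:ode}
(\log m')'=\big(\rho_g(m)-b\phi_x\big)m'+a\phi_\theta-\rho .
\end{equation}

The next three lemmas are proved in Appendix \ref{app}. They do not use Assumption \ref{a:tech}.

\begin{lem}\label{lem:comp}
Let $m_0,m_1$ be equilibrium matchings for weights $(f_0,g_0)$ and $(f_1,g_1)$. If $f_1/f_0$ is nonincreasing and $g_1/g_0$ is nondecreasing, then $m_1\ge m_0$.
\end{lem}

\begin{lem}\label{lem:exist}
If $e^{b\phi_x(r)x}g(x)$ and $e^{a\phi_\theta(r)\theta}f_\tau(\theta)$ are integrable for some $r>0$, there is a unique equilibrium. Under Assumptions \ref{a:types} and \ref{a:wedge}, this holds with $r=r^*$.
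\end{lem}

\begin{lem}\label{lem:shape}
Under Assumptions \ref{a:types} and \ref{a:wedge}, $m(\theta)/\theta$ is nonincreasing and tends to $r^*$.
\end{lem}

Lemma \ref{lem:shape} takes the place of the closed form. It also shows that $u$, $Q$ and $S$ grow at most linearly, and that output is finite under \eqref{eq:output}.

\section{Micro Implications}\label{sec:micro}

In this section Assumptions \ref{a:tech} and \ref{a:types} hold, both $\tau_0$ and $\tau_1$ satisfy Assumption \ref{a:wedge}, and $\tau_1$ is a recession relative to $\tau_0$. Subscripts $0$ and $1$ indicate the state, and $\Delta$ is the value in state $1$ minus the value in state $0$.

Let $Z_0,Z_1$ be strictly increasing functions of type. We say that $Z_1$ is larger in the \emph{dispersive order} if $\Delta Z$ is nondecreasing, so that no interquantile gap narrows. It is strictly larger in \emph{Jewitt's order} if
\begin{equation}\label{eq:jewitt}
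\E\big[(Z_1(\theta)-Z_1(\Theta))^+\big]>\E\big[(Z_0(\theta)-Z_0(\Theta))^+\big]\quad\text{for all }\theta>0 .
\end{equation}

\subsection{Wage Inequality}

\begin{prop}\label{prop:wage}
In a recession every firm hires strictly better workers. Log wages fall in the dispersive order, and their variance strictly decreases.
\end{prop}

\begin{proof}
Lemma \ref{lem:comp} gives $m_1\ge m_0$. At a point of equality we would have $m_1'=m_0'$, and \eqref{eq:ode} would give $m_1''<m_0''$, which is impossible. So $m_1>m_0$, and $u_1'<u_0'$ by \eqref{eq:env}. Hence $\Var\,u_0-\Var\,u_1=\Cov(u_0-u_1,u_0+u_1)>0$. The variances are finite because $\lambda_x>0$.
\end{proof}

\subsection{Firm-level Productivity}

For a function $y$ that is bounded near $0$, define
\[
Dy(\theta)=\int_0^\theta[y(\theta)-y(t)]\dd t .
\]
Thus $Dy>0$ says that $y$ lies above its running average.

\begin{lem}\label{lem:avg}
Let $y\in C^1(0,\infty)$ have a finite limit at $0$.
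\begin{enumerate}
\item[(i)] If $Dy>0$ at every point where $y'\le0$, then $Dy>0$ everywhere.
\item[(ii)] Let $y=\Delta Z$, where $Z_0,Z_1$ are strictly increasing, continuous and bounded below. If $Dy>0$ everywhere, then \eqref{eq:jewitt} holds, and $\Var\,Z_1(\Theta)>\Var\,Z_0(\Theta)$ when both are finite.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $(Dy)'=\theta y'$ and $Dy(0+)=0$. If $Dy(\theta)\le0$, then $Dy$ attains a nonpositive minimum over $(0,\theta]$. At that point $y'\le0$, a contradiction.

(ii) The running average $\bar y(s)=s^{-1}\int_0^sy$ has derivative $Dy/s^2>0$. So $\int_0^s[y(\theta)-y(t)]\dd t=s[y(\theta)-\bar y(s)]>0$ for $0<s\le\theta$. Since $f$ is nonincreasing, it is a mixture of indicators of intervals $(0,s)$. Therefore $\int_0^\theta[y(\theta)-y(t)]f(t)\dd t>0$, which is \eqref{eq:jewitt}. It follows that $\E[y(\Theta)\mid\Theta\le\theta]$ is strictly increasing, so $\Cov(y(\Theta),\mathbf 1\{\Theta>\theta\})>0$ for all $\theta$. Integrating against $\mathrm d(Z_0+Z_1)(\theta)$ gives $\Cov(Z_1-Z_0,Z_1+Z_0)>0$.
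\end{proof}

Call a $C^1$ path $x(\theta)$ \emph{admissible} if it is increasing and $x(\theta)/\theta$ is nonincreasing and at least $r_0^*$. By Lemma \ref{lem:shape} and Proposition \ref{prop:wage}, $m_0$ and $m_1$ are admissible. So are their weighted arithmetic and geometric means. By \eqref{eq:g}, Assumption \ref{a:tech} and the identity $x\phi_{x\theta}(x,\theta)=\phi_{x\theta}(1,\theta/x)$, along any admissible path
\begin{equation}\label{eq:mono}
\begin{gathered}
\phi_x\text{ is nondecreasing},\\
x\phi_{x\theta},\ \ \phi_{x\theta}\ \text{ and }\ \rho_g-b\phi_x\ \text{ are positive and nonincreasing}.
\end{gathered}
\end{equation}

Let $\sigma=m_1-m_0>0$ be the gain in worker quality. Let $\pi=\log(m_1'/m_0')$, which has the sign of $\sigma'$. Let $T=\gamma\Delta\tau$, so that $0<T\le\theta T'$. Write $\langle\cdot\rangle$ for the average over the paths $m_0+s\sigma$, $s\in[0,1]$, and put $\beta=\langle\rho_g-b\phi_x\rangle$. Subtracting \eqref{eq:QS}, \eqref{eq:env} and \eqref{eq:first} across states gives the exact identities
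\begin{equation}\label{eq:diff}
\Delta Q=\langle\phi_x\rangle\sigma,\qquad \Delta v'=\langle\phi_{x\theta}\rangle\sigma,\qquad \pi=\beta\sigma+\kappa(\Delta v-T).
\end{equation}
The averages inherit the properties in \eqref{eq:mono}. Integrating \eqref{eq:first} from $0$ also gives
\begin{equation}\label{eq:zero}
\lim_{\theta\to0}\frac{G(m_1(\theta))}{G(m_0(\theta))}=e^{\kappa\Delta v(0+)},\qquad\text{so that}\quad\Delta v(0+)\ge0 .
\end{equation}

\begin{lem}\label{lem:key}
If $\sigma'(\theta)\le0$, then $\Delta v'(\theta)\ge T'(\theta)$, and at that point
\begin{equation}\label{eq:key}
\kappa\theta\,\Delta v'\ge\kappa\,\Delta v+\beta\sigma .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:diff}, $\pi'=\beta'\sigma+\beta\sigma'+\kappa(\Delta v'-T')$, where $\beta>0\ge\beta'$. Suppose that $\pi(\theta)\le0$ and $\Delta v'(\theta)-T'(\theta)=-\delta<0$. Then $\pi'(\theta)<0$. To the right of $\theta$, as long as $\pi\le0$, both $\sigma$ and $\langle\phi_{x\theta}\rangle\sigma-T'$ are nonincreasing, so $\pi'\le-\kappa\delta$. Hence $\pi\to-\infty$, that is, $m_1'/m_0'\to0$. As $m_0\to\infty$, this contradicts $m_1>m_0$.

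So $\Delta v'\ge T'$ at $\theta$, and in particular
\begin{equation}\label{eq:pi}
\pi\le\kappa\theta(\Delta v'-T').
\end{equation}
Substituting for $\pi$ from \eqref{eq:diff} and using $T\le\theta T'$ turns \eqref{eq:pi} into \eqref{eq:key}.
\end{proof}

We can now state the main results.

\begin{prop}\label{prop:tfpq}
In a recession, $\log TFPQ$ strictly increases in Jewitt's order. If $\E\Theta^2<\infty$, then $\Var(\log TFPQ)$ strictly increases.
\end{prop}

\begin{proof}
Suppose that $\sigma'(\theta)\le0$. By \eqref{eq:key}, \eqref{eq:zero} and \eqref{eq:mono},
\[
\theta\,\langle\phi_{x\theta}\rangle(\theta)\,\sigma(\theta)>\Delta v(\theta)\ge\int_0^\theta\langle\phi_{x\theta}\rangle\sigma\ge\langle\phi_{x\theta}\rangle(\theta)\int_0^\theta\sigma .
\]
So $D\sigma(\theta)>0$. By Lemma \ref{lem:avg}(i), $D\sigma>0$ everywhere. Since $\langle\phi_x\rangle$ is nondecreasing and $\sigma>0$, we get $D(\Delta Q)\ge\langle\phi_x\rangle D\sigma>0$. Now apply Lemma \ref{lem:avg}(ii).
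\end{proof}

Intuitively, log revenue has slope $a(v'-\gamma\tau')$. Lemma \ref{lem:key} says that the gain in worker quality stops rising only where it is large enough to offset the effect of the steeper wedge on this slope. Market clearing rules out a gain that large on average among the firms below.

\begin{prop}\label{prop:tfpr}
In a recession, the type component $S$ of $\log TFPR$ strictly increases in Jewitt's order. If $\E\Theta^2<\infty$, then $\Var(\log TFPR)$ strictly increases.
\end{prop}

\begin{proof}
See Appendix \ref{app:tfpr}.
\end{proof}

This result is harder, because prices pass on the cost of labor and the wage schedule flattens in a recession. By \eqref{eq:QS},
\begin{equation}\label{eq:V}
\Delta S=(1-\nu)\Delta Q+\nu V,\qquad V\equiv\Delta[u(m)]+T=\Delta Q-\Delta v+T .
\end{equation}
Up to a constant, $V/\gamma$ is the change in the firm's log cost per worker. The proof shows that it too lies above its running average.

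\section{Robustness}\label{sec:robust}

\paragraph{The dispersive order}
Let $\zeta=\lambda_x/(b\phi_x(r_0^*))>1$. By Lemma \ref{lem:shape} and \eqref{eq:env}, this is the Pareto tail index of wages in state $0$. Let $\eta=\sup\theta\phi_{x\theta}/\phi_x$, which equals $1-\psi$ for $\phi=x^\psi\theta^{1-\psi}$.

\begin{prop}\label{prop:disp}
Maintain the assumptions of Section \ref{sec:micro}.
\begin{enumerate}
\item[(i)] If $\zeta\ge1+\eta d$, a recession increases $Q$ and $S$ in the dispersive order.
\item[(ii)] Without this condition, $Q$ need not increase in the dispersive order. This is so even with $\phi=\sqrt{x\theta}$, exponential workers, linear wedges and finite output.
\end{enumerate}
\end{prop}

If two nonnegative random variables are ranked in the hazard rate order and one has a decreasing hazard rate, they are ranked in the same way in the dispersive order \citep[Theorem 3.B.20]{SS}. This is the argument that \citet{GT} propose. By part (ii), its hypotheses fail in some economies covered by Proposition \ref{prop:tfpq}.

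\paragraph{The role of the assumptions}
One might hope that the variance result holds for all firm distributions, or at least whenever both densities are log-convex. It does not.

\begin{prop}\label{prop:limits}
In each of the following cases there is an economy with $\tau=z\theta$ and finite output in which a rise in $z$ strictly lowers $\Var(\log TFPQ)$:
\begin{enumerate}
\item[(i)] $\phi=x^\psi\theta^{1-\psi}$ for any given $\psi\in(0,1)$, $g$ is exponential and $f$ is log-concave;
\item[(ii)] $\phi=x^\psi\theta^{1-\psi}$ for some $\psi\in(0,1)$, $g$ is gamma with shape below one and $f$ is exponential;
\item[(iii)] $g$ is exponential, $f$ is log-convex, and all assumptions hold except Assumption \ref{a:tech}.
\end{enumerate}
\end{prop}

In case (ii), both densities are log-convex and $x^2(\log g)''$ is constant. The only failure is that no single $c$ serves both halves of Assumption \ref{a:types}. Both propositions are proved in Appendix \ref{app}.

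\section{Concluding Remarks}\label{sec:conclude}

Sorting moves wage inequality and productivity dispersion in opposite directions well beyond the exponential model. The property that generalizes is an increase in Jewitt's order. Individual interquantile gaps in productivity may narrow when wages have a fat tail.

Our conditions are sufficient, and Proposition \ref{prop:limits} shows that the main ones cannot simply be removed. They are not a characterization. We do not know whether the monotonicity of $x^2(\log g)''$ can be dropped, and we do not claim that the threshold in Proposition \ref{prop:disp}(i) is the best possible. Nor have we characterized the economies in which the two hazard-rate conditions themselves hold.

\appendix
\section{Omitted Proofs and Derivations}\label{app}

\subsection{Proof of Lemma \ref{lem:comp}}
Suppose that $m_1<m_0$ on a maximal open interval $I$, possibly unbounded. Both matchings map $I$ onto the same interval $X$. Let $\mathcal F_i$ and $\mathcal G_i$ be the distribution functions on $I$ and $X$ with densities proportional to $e^{av_i}f_i$ and $e^{bu_i}g_i$. By \eqref{eq:clear} they are well defined, and $\mathcal G_i(m_i)=\mathcal F_i$. By \eqref{eq:env}, $v_1-v_0$ decreases on $I$ and $u_1-u_0$ increases on $X$. The likelihood ratios are therefore monotone, so $\mathcal F_1\ge\mathcal F_0$ and $\mathcal G_1\le\mathcal G_0$. Then
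\[
\mathcal G_0(m_1)\ge\mathcal G_1(m_1)=\mathcal F_1\ge\mathcal F_0=\mathcal G_0(m_0)\quad\text{on }I,
\]
which contradicts $m_1<m_0$. \qed

\subsection{Proof of Lemma \ref{lem:exist}}
We minimize $J(u,v)=b^{-1}\int e^{bu}g+a^{-1}\int e^{av}f_\tau$ over measurable real functions with $u(x)+v(\theta)\ge\phi(x,\theta)$. By \eqref{eq:tangent}, some feasible pair has $J<\infty$.

Given a feasible pair, replace $v$ by $\sup_x[\phi-u]$ and then $u$ by $\sup_\theta[\phi-v]$. This does not increase $J$. The new functions are nondecreasing and lower semicontinuous, and still satisfy $v=\sup_x[\phi-u]$. Take a minimizing sequence of such pairs. Monotonicity and the bound on $J$ bound it above at each point. The constraint and $\phi>0$ then bound it below. Helly's selection theorem and Fatou's lemma give a minimizer, to which we apply the replacement once more.

Let $m(\theta)\in[0,\infty]$ be a limit point of a maximizing sequence for $\phi(\cdot,\theta)-u$. By strict supermodularity, every such limit point at $\theta$ is at most every such limit point at $\theta'>\theta$. So $m$ is nondecreasing, and the limit point is unique for all but countably many $\theta$. For $\chi\in C[0,\infty]$ put $v_t=\sup_x[\phi-u-t\chi]$. Then $|v_t-v|\le|t|\sup|\chi|$, and $(v_t-v)/t\to-\chi(m)$ as $t\to0$ wherever the limit point is unique. Since $J(u+t\chi,v_t)$ is smallest at $t=0$, dominated convergence gives
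\[
\int\chi\,e^{bu}g=\int\chi(m)\,e^{av}f_\tau .
\]
Thus \eqref{eq:clear} holds and $0<m<\infty$ almost everywhere, hence everywhere by monotonicity. As $u$ is lower semicontinuous, $m(\theta)$ attains \eqref{eq:opt}.

By Lemma \ref{lem:comp}, $m$ is unique. It determines $(u,v)$ up to a shift $(u+C,v-C)$, and \eqref{eq:clear} determines $C$. The last claim holds because $b\phi_x(r^*)<\lambda_x$ and, by \eqref{eq:root}, $a\phi_\theta(r^*)<\lambda_\theta+dz$. \qed

\subsection{Proof of Lemma \ref{lem:shape}}
\textbf{Step 1. A lower bound.} By \eqref{eq:tangent} and \eqref{eq:root}, the weights $\hat f=\theta^{-c}e^{-(\lambda_\theta+dz)\theta}$ and $\hat g=x^{-c}e^{-\lambda_xx}$ have an equilibrium with affine $u,v$ and matching $r^*\theta$. The function $\rho-c/\theta=\rho_f-c/\theta+d\tau'$ decreases to $\lambda_\theta+dz$, so $f_\tau/\hat f$ is nonincreasing. By \eqref{eq:g}, $g/\hat g$ is nondecreasing. Lemma \ref{lem:comp} gives $r(\theta)\equiv m(\theta)/\theta\ge r^*$.

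\medskip\noindent\textbf{Step 2. Monotonicity.} Let $\varepsilon=\theta m'/m$. We must show that $\varepsilon\le1$. Equation \eqref{eq:ode} reads
\begin{equation}\label{eq:eps}
\theta\varepsilon'/\varepsilon=K(\theta)(\varepsilon-1)+\theta\Lambda(r(\theta),\theta),
\end{equation}
where $K=m(\rho_g(m)-b\phi_x)-1$ and
\[
\Lambda(r,\theta)=r\rho_g(r\theta)-\rho(\theta)-br\phi_x(r)+a\phi_\theta(r).
\]
By \eqref{eq:g}, $r\rho_g(r\theta)-c/\theta$ is nondecreasing in $\theta$, and hence so is $\Lambda$. Also $\partial_r\Lambda\ge\Gamma'(r)>0$ for $r\ge r^*$. By Step 1 and \eqref{eq:g}, $K\to\infty$ at infinity and $\limsup_{\theta\to0}K\le c-1<0$.

Suppose that $\varepsilon>1$ on a maximal interval $(\theta_1,\theta_2)$. There $r$ is strictly increasing, and so is $\Lambda(r(\theta),\theta)$. Hence $\Lambda$ is positive near $\theta_2$ or negative near $\theta_1$.

Take the first case. If $\theta_2<\infty$, then $\varepsilon(\theta_2)=1$ and \eqref{eq:eps} gives $\varepsilon'(\theta_2)>0$, a contradiction. If $\theta_2=\infty$, then eventually $\theta\varepsilon'\ge\varepsilon(\varepsilon-1)$, so $\varepsilon$ blows up at a finite $\theta$, which is impossible.

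Take the second case. If $\theta_1>0$, then $\varepsilon(\theta_1)=1$ and $\varepsilon'(\theta_1)<0$, a contradiction. If $\theta_1=0$, then $\theta\varepsilon'\le-\frac{1-c}2\varepsilon(\varepsilon-1)$ near $0$. So $\varepsilon$ blows up at a positive $\theta$ as $\theta$ decreases, which is again impossible.

\medskip\noindent\textbf{Step 3. The limit.} Let $r_\infty\ge r^*$ be the limit of $r$. By \eqref{eq:first}, $\theta^{-1}\log m'\to\Gamma(r_\infty)-\Gamma(r^*)$. Since $m$ grows at most linearly, $r_\infty=r^*$. \qed

\subsection{Proof of Proposition \ref{prop:tfpr}}\label{app:tfpr}
Each $S_i$ is strictly increasing by \eqref{eq:QS}, and the noise in $\log TFPR$ adds the same variance in both states. We know that $D(\Delta Q)>0$. By \eqref{eq:V} and Lemma \ref{lem:avg}, it suffices to show that $DV>0$ wherever $V'\le0$.

Put $\omega=\log(m_1/m_0)>0$, $\varepsilon_i=\theta m_i'/m_i\in(0,1]$ and $\Pi=\log(\varepsilon_1/\varepsilon_0)=\pi-\omega$. Since $\theta\omega'=\varepsilon_0(e^\Pi-1)$,
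\begin{equation}\label{eq:omega}
\Pi<0\quad\Longrightarrow\quad\Pi\le\theta\omega'<0 .
\end{equation}
The bound $\rho_g\le\lambda_x+c/x$ gives $G(m_1)\ge e^{(1-c)\omega-\lambda_xm_1}G(m_0)$. So by \eqref{eq:zero}, $\omega$ is bounded near $0$.

Let $M$, $N$ and $B$ be the averages of $x\phi_x$, $x\phi_{x\theta}$ and $x(\rho_g-b\phi_x)-1$ over the admissible paths $m_0e^{s\omega}$, $s\in[0,1]$. Put $L=B+\kappa M$. Then $\Delta Q=M\omega$, $\Delta v'=N\omega$ and $\beta\sigma=(B+1)\omega$, and \eqref{eq:diff} gives
\begin{equation}\label{eq:diff2}
\Pi+\kappa T=B\omega+\kappa\Delta v,\qquad\kappa V=L\omega-\Pi .
\end{equation}
Because $\phi_x$ is positive and concave in $\theta$, the derivative $(x\phi_x)_x=\phi_x-\theta\phi_{x\theta}$ lies in $[0,\phi_x]$. Along these paths we also have $(x\rho_g)'\ge\lambda_x>b\phi_x$. Together with \eqref{eq:mono}, this yields
\begin{equation}\label{eq:mono2}
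N'\le0,\qquad M'\ge N,\qquad B>-1,\qquad B'\ge-bN,\qquad L'\ge0 .
\end{equation}

\medskip\noindent\textbf{Step 1. $\Pi>-\kappa\theta T'$ everywhere.}
Let $\Psi=\Pi+\kappa T$. As $T\le\theta T'$, it is enough to show that $\Psi>0$. Consider a point where $\Psi\le0$. There $\Pi<0$, so $\omega'<0$. Also $B<0$, by \eqref{eq:diff2} and $\Delta v>0$. Hence
\[
\Psi'=B\omega'+(B'+\kappa N)\omega>0 .
\]
So if $\Psi\le0$ somewhere, then $\Pi\le\Psi\le-\delta<0$ near $0$ for some $\delta$. This gives $\omega'\le-(1-e^{-\delta})(\log m_0)'$ near $0$. Then $\omega\to\infty$ as $\theta\to0$, a contradiction.

\medskip\noindent\textbf{Step 2. If $V'(\theta)\le0$, then \eqref{eq:key} holds, $\Pi<0$, $L>0$ and $D\omega>0$ at $\theta$.}
Put $M_i=m_i\phi_x(m_i,\theta)$, so that $M_0\le M\le M_1$. Put $P_i=[u_i(m_i)]'=M_i\varepsilon_i/\theta$. Since $V'=P_1-P_0+T'\le0$ and $P_0\le M_0/\theta$,
\[
\Pi\le\log\frac{P_1}{P_0}\le\frac{P_1}{P_0}-1\le-\frac{\theta T'}{M_0}<0 .
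\]
Comparing with Step 1 gives $\kappa M_0>1$, and so $L>-1+\kappa M_0>0$. Next, using $x\phi_{xx}=-\theta\phi_{x\theta}$,
\[
\pi=\log\frac{P_1}{P_0}+\int_{m_0}^{m_1}\frac{\theta\phi_{x\theta}}{x\phi_x}\dd x\le\frac{\theta(\Delta v'-T')}{M_0}.
\]
We have $\Delta v'\ge T'$, by this inequality if $\pi>0$ and by Lemma \ref{lem:key} if $\pi\le0$. As $1/M_0<\kappa$, inequality \eqref{eq:pi} follows, and with it \eqref{eq:key}. Finally,
\[
\theta N(\theta)\omega(\theta)>\Delta v(\theta)\ge\int_0^\theta N\omega\ge N(\theta)\int_0^\theta\omega,
\]
so $D\omega(\theta)>0$.

\medskip\noindent\textbf{Step 3. If $V'(\theta)\le0$, then $DV(\theta)>0$.}
For $0<t\le\theta$ define
\[
\Xi(t)=\kappa V(t)-L(\theta)\omega(t)=-\Pi(t)-[L(\theta)-L(t)]\,\omega(t).
\]
Suppose that $\Xi(t)>0$. Then $\Pi(t)<0$, so \eqref{eq:omega} and Step 1 give $-\kappa T'(t)<\omega'(t)<0$. By \eqref{eq:mono2}, $V'=M\omega'+(M'-N)\omega+T'\ge M\omega'+T'$, and $\kappa M(t)-L(\theta)\le-B(t)<1$. Therefore
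\[
\Xi'(t)\ge\kappa T'(t)+[\kappa M(t)-L(\theta)]\,\omega'(t)\ge\kappa T'(t)+\omega'(t)>0 .
\]
Thus $\Xi$ increases wherever it is positive. Since $\Xi(\theta)=-\Pi(\theta)>0$, we get $\Xi(t)\le\Xi(\theta)$ for all $t\le\theta$. By Step 2,
\[
\kappa\,DV(\theta)=D\Xi(\theta)+L(\theta)\,D\omega(\theta)>0 .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:disp}}
\textbf{Part (i).} Suppose that $\sigma'\le0$ or $V'\le0$ at some point. Then \eqref{eq:key} holds there, by Lemma \ref{lem:key} or by Step 2 above. Dividing by $\sigma$ and using $\Delta v>0$ gives
\[
b\phi_x(r_0^*)(\zeta-1)\le\beta<\kappa\theta\langle\phi_{x\theta}\rangle\le\kappa\eta\,\phi_x(r_0^*).
\]
As $\kappa/b=d$, this contradicts $\zeta\ge1+\eta d$. So $\sigma$ and $V$ are increasing. By \eqref{eq:diff} and \eqref{eq:V}, so are $\Delta Q$ and $\Delta S$.

\medskip\noindent\textbf{Barriers.} Let $g$ be exponential. Let $\hat m$ be an increasing $C^1$ bijection of $(0,\infty)$ such that $\log\hat m'$ is locally Lipschitz and $\sup b\phi_x<\lambda_x$ along $\hat m$. Define $u,v$ by \eqref{eq:env} and $u(\hat m)+v=\phi(\hat m,\theta)$. Supermodularity gives \eqref{eq:opt}. So $\hat m$ is the equilibrium matching for the weight $\hat f$ defined by \eqref{eq:first}, and
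\[
\hat\rho\equiv-(\log\hat f)'=(\lambda_x-b\phi_x)\hat m'+a\phi_\theta-(\log\hat m')' .
\]
By Lemma \ref{lem:comp}, if $\hat\rho\ge\rho$ almost everywhere then $\hat m\ge m$. If $\hat\rho\le\rho$, then $\hat m\le m$.

\medskip\noindent\textbf{Part (ii).} Take $\alpha=0.3$, $\gamma=0.6$ and $\xi=3$, so that $a=b$ and $d=2$. Let $p(s)=\min\{2s,\max\{1,s\}\}$. For $n>0$ and $0<\delta<1/4$, set
\[
\lambda_x=\frac b2,\qquad dz=\frac{b\delta}2,\qquad\rho_f(\theta)=\frac b2\,\frac{p(s)}s\quad\text{with }s=\sqrt{\theta/n}.
\]
Then $f$ is log-convex, $\lambda_\theta=b/2$ and $r^*=1+\delta$. Condition \eqref{eq:output} reads $\sqrt{1+\delta}<1+\delta/2$, which holds.

Let $X=X_\delta$ equal $\sqrt{2+\delta}\,s$ on $[0,1/2]$ and solve
\begin{equation}\label{eq:X}
(X-s)X'=p(s)+\delta s-X
\end{equation}
for all $s>0$. With $R=X/s$, this equation gives
\[
s(R-1)R'=p/s+\delta-R^2,\qquad(X-s)X''=p'+\delta-(X')^2,
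\]
the second away from the kinks of $p$. So $R$ stays in $[\sqrt{1+\delta},\sqrt{2+\delta}]$ and the solution is global. Moreover $X'\ge\sqrt\delta$, and $X'$ is nonincreasing on $[1/2,1]$. The function $\log(RX')$ is Lipschitz, and is constant on $(0,1/2]$.

The barrier $\hat m_\delta(\theta)=nX_\delta(s)^2$ has slope $RX'$. By \eqref{eq:X}, it has $\hat\rho=\rho_f+b\delta/2+O(1/n)$ uniformly in $\theta$. Hence, for $0<\delta'<\delta<\delta''$ and large $n$, the equilibrium at $\delta$ lies between $\hat m_{\delta'}$ and $\hat m_{\delta''}$. As $X_\delta(s)$ is continuous in $\delta$,
\begin{equation}\label{eq:limit}
Q(ns^2)/n\to sX_\delta(s)\quad\text{as }n\to\infty .
\end{equation}

At $s=1$, equation \eqref{eq:X} gives $1<X(1)<1+\delta$. We claim that $X'(1)<1/2$ for small $\delta$. Otherwise $1/X'\le2$ on $[1/2,1]$, while on that interval
\[
\Big(\frac1{X'}\Big)'=\frac{1-\delta/(X')^2}{X-s}\ge\frac{1-4\delta}{1+\delta-s}.
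\]
The integral of the right side over $[1/2,1]$ diverges as $\delta\to0$, which proves the claim.

Fix such a value $\delta_1$. Then $(sX_{\delta_1})'<2$ at $s=1$, so some $s_1>1$ satisfies $s_1X_{\delta_1}(s_1)-X_{\delta_1}(1)<s_1^2-1$. On the other hand, $s_1X_{\delta_0}(s_1)-X_{\delta_0}(1)\ge s_1^2-1-\delta_0$ for every $\delta_0$. Take $\delta_0<\delta_1$ small and then $n$ large. By \eqref{eq:limit},
\[
Q_1(ns_1^2)-Q_1(n)<Q_0(ns_1^2)-Q_0(n),
\]
so $\Delta Q$ is not nondecreasing. \qed

\subsection{Proof of Proposition \ref{prop:limits}}
\textbf{A limit used in (i) and (ii).} Let $\phi=\delta x^\psi\theta^{1-\psi}$. The factor $\delta>0$ can be absorbed into the units of $x$. Suppose that $\rho_f\le1\le\rho_g$ and that $f$ has a finite exponential moment. Let $F_z$ be the distribution function with density proportional to $fe^{-dz\theta}$.

For small $\delta$ an equilibrium exists, by Lemma \ref{lem:exist} with $r=1$. The weights $e^{-(1+dz)\theta}$ and $e^{-x}$ have a linear equilibrium matching, whose slope solves \eqref{eq:root} and tends to $1+dz$ as $\delta\to0$. By Lemma \ref{lem:comp}, $m/\theta$ is bounded uniformly in small $\delta$. Thus $0\le v-v(0+)\le Q\le C\delta\theta$ for a constant $C$, and output is finite for small $\delta$. By \eqref{eq:first} and dominated convergence, $G(m)\to F_z$ as $\delta\to0$. Dominated convergence then gives
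\[
\delta^{-2}\,\Var\,Q\to W(z)\equiv\Var\Big(\big[G^{-1}(F_z(\Theta))\big]^\psi\,\Theta^{1-\psi}\Big).
\]
It suffices to find $z_0<z_1$ with $W(z_1)<W(z_0)$.

\medskip\noindent\textbf{Part (i).} Let $g=e^{-x}$, and let $f$ be the standard logistic density centered at $n$ and truncated to $(0,\infty)$. It is log-concave, with $|\rho_f|<1$. Here $G^{-1}(F_z)$ is the cumulative hazard $H_z$ of $F_z$.

The variable $H_0(\Theta)$ is standard exponential, and $\Theta/n\to1$ in probability. So $W(0)\to\infty$ as $n\to\infty$. When $dz=2$, the hazard rate $H_z'$ lies in $[1,3]$, and therefore $0\le(H_z^\psi\theta^{1-\psi})'\le3$. Hence $W(2/d)\le9\,\Var\,\Theta$, which is bounded in $n$.

\medskip\noindent\textbf{Part (ii).} Let $f=e^{-\theta}$ and $g\propto x^{\psi-1}e^{-x}$, and put $\ell=1+dz$. As $\psi\to0$, we have $G(t^{1/\psi})\to t$ and hence $[G^{-1}(t)]^\psi\to t$ for $t\in(0,1)$. Since $\rho_g\ge1$, also $G^{-1}(F_z(\theta))\le\ell\theta$. By dominated convergence,
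\[
W(z)\to\Var\big(\Theta(1-e^{-\ell\Theta})\big)=1+\frac2{(1+\ell)^2}-\frac4{(1+\ell)^3}+\frac2{(1+2\ell)^3}-\frac1{(1+\ell)^4}.
\]
The right side exceeds $1$ at $\ell=2$ and tends to $1$ as $\ell\to\infty$. Take $\ell_0=2$, then $\ell_1$ large, and then $\psi$ small.

\medskip\noindent\textbf{Part (iii).} Take $a=b$ and $d=2$ as before, let $g$ be exponential with $\lambda_x=4b$, and let
\[
\phi=\sqrt{x\theta}+(x^{-n}+\theta^{-n})^{-1/n}.
\]
As $n\to\infty$, $\phi_x\to\frac1{2\sqrt r}+\mathbf 1\{r<1\}$ and $\phi_\theta\to\frac{\sqrt r}2+\mathbf 1\{r>1\}$, locally uniformly away from $r=1$. For all $n$, $\phi_x\le1+\frac1{2\sqrt r}$ and $\phi_\theta\le1+\frac{\sqrt r}2$. The limit of $\Gamma$ jumps from $3b$ to $5b$ at $r=1$.

Let $\rho_f$ equal $b+\lambda_\theta$ on $(0,1]$ and $\lambda_\theta$ on $[2,\infty)$, and be linear in between. Choose $\lambda_\theta\in(0,b)$ so small that $\E\Theta>4$. For a small $\delta>0$, define $z_0<z_1$ by
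\[
\lambda_\theta+dz_0=7b/2,\qquad\lambda_\theta+dz_1=(4+\delta)b .
\]
In both states $r^*\to1$, so Assumption \ref{a:wedge} and \eqref{eq:output} hold for large $n$.

In state $0$, $\rho$ lies in $[7b/2,9b/2]$. The barriers $(1\pm t)\theta$, with $t>0$ small, show that $m_0/\theta\to1$ uniformly.

For state $1$, fix a smooth $\chi\ge0$ that equals $\theta$ on $[0,2]$ and vanishes on $[3,\infty)$. Consider the barrier $\hat m=(1+t)\theta+\delta\chi$ with $0<t<\delta$. As $n\to\infty$, its $\hat\rho$ converges uniformly, to $5b+4b(t+\delta)$ on $(0,2]$ and to $5b+O(\delta)$ beyond. Fix $\delta$ so small that this limit exceeds $\rho$ by a positive margin and $\delta\chi\le1$. Then for each $t$, $m_0\le m_1\le\hat m$ for large $n$. By Lemma \ref{lem:shape}, $m_1'\le m_1/\theta$ is uniformly bounded. So along a subsequence, $m_1$ converges locally uniformly to some $\bar m$ with $\theta\le\bar m\le\theta+\delta\chi$.

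Suppose that $\bar m(\theta)=\theta$ on $[0,1]$. Then \eqref{eq:first} gives, uniformly for $\theta\in[1/4,1/2]$,
\[
\log\frac{m_1'(\theta+1/2)}{m_1'(\theta)}\le\frac12\Big[\lambda_x+\frac32\kappa-2b-(5+\delta)b\Big]+o(1)=-\frac{b\delta}2+o(1).
\]
This is impossible, because the integrals of $m_1'$ over $[1/4,1/2]$ and over $[3/4,1]$ both tend to $1/4$.

Hence $Q_0\to2\theta$ and $Q_1\to2\theta+y$, where $y=\sqrt{\bar m\theta}-\theta$ is continuous and not identically zero, takes values in $[0,1]$, and vanishes beyond $3$. By dominated convergence,
\[
\Var\,Q_1-\Var\,Q_0\to4\,\Cov(y,\Theta)+\Var\,y\le\E\big[y\,(4\Theta-4\E\Theta+y)\big]<0 .
\]
So the variance falls for some finite $n$. \qed

\end{document}
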